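\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newenvironment{remark}{\begin{rema}}{\hfill$\triangle$\end{rema}}
\newtheorem{exe}[thm]{Example}
\newenvironment{example}{\begin{exe}}{\hfill$\triangle$\end{exe}}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\mmax}{\mu_{\max}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

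\begin{document}
\title{Higgs bundles that are stable on every curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruzzo and Gra\~na Otero conjectured that a Higgs bundle which is semistable on every curve has vanishing discriminant. Huang recently found a counterexample on the symmetric square of a plane quintic. We show that the failure is a general phenomenon, unrelated to the fundamental group: a numerical positivity condition on the cotangent bundle suffices to produce Higgs bundles that are stable on every curve and have positive discriminant. The condition holds for general complete intersections of suitable large degree and codimension in any projective manifold, so there are simply connected counterexamples in every dimension $n\ge2$. We also prove the conjecture when the cotangent bundle is not pseudoeffective. It follows that the conjecture holds for all smooth $n$-dimensional subvarieties of $\PP^N$ if and only if $N<2n$.
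\end{abstract}
\maketitle

\section{Introduction}

Numerical effectiveness allows one to test the semistability of a vector bundle on curves alone. By a theorem of Miyaoka \cite{Mi}, a bundle $E$ on a smooth projective curve is semistable exactly when the normalized tautological class of $\PP E$ is nef. In higher dimension the same condition says that $E$ is semistable on every curve. This is equivalent \cite{Na,BH} to $E$ being semistable with vanishing discriminant
$$\Delta(E)=c_2(E)-\tfrac{r-1}{2r}c_1(E)^2,\qquad r=\rk E.$$
When $c_1(E)=0$ one obtains the numerically flat bundles of \cite{DPS}, which come from representations of the fundamental group.

A semistable Higgs bundle with $\Delta=0$ is again semistable on every curve. The converse was stated in \cite{BH} and underlies the theory of numerically flat (H-nflat) Higgs bundles on projective manifolds in \cite{BGa,BGb}. Its proof was incomplete, as the introduction of \cite{Hu} explains, and it has been studied as a conjecture since \cite{BG11}. It holds in rank two \cite{BGH} and for nilpotent Higgs fields in rank three \cite{BG26}. It holds in every rank on manifolds with nef tangent bundle \cite{BL} and on simply connected Calabi--Yau manifolds \cite{BLL,BC}. Huang \cite{Hu} has now disproved it with a rank four Higgs bundle on the symmetric square of a very general plane quintic. His argument uses the special geometry of that surface, including its holomorphic $1$-forms and the simplicity of the Jacobian. It leaves open whether such bundles are exceptional, and whether they need an infinite fundamental group.

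This paper answers both questions in the negative. Let $X$ be a projective manifold of dimension $n\ge2$ with a very ample line bundle $H$. Suppose that $K_X\equiv MH$ and that $\Omega_X\otimes H^{-m}$ is nef, for positive integers $m,M$ with $m^2/M$ larger than a constant depending only on $n$. We prove that $X$ then carries a Higgs bundle which is \emph{stable} on every curve and has $\Delta(E)\cdot H^{n-2}>0$. Theorem \ref{main} is a more flexible form of this statement. It yields counterexamples on complete intersections of dimension $n$ in any manifold of dimension at least $2n$, and on general ones when the ambient dimension is at least $3n$ (Theorem \ref{ci}). In particular, nontrivial H-nflat Higgs bundles exist on simply connected manifolds, where every flat Higgs bundle is trivial.

In the other direction, the conjecture is true whenever $\Omega_X$ is not pseudoeffective (Theorem \ref{positive}). This covers smooth surfaces in $\PP^3$, for which it was known in rank at most three \cite{BG26}. The two results meet exactly: for $2\le n<N$, the conjecture holds on every smooth $n$-dimensional subvariety of $\PP^N$ if and only if $N<2n$ (Corollary \ref{sharp}).

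The paper is arranged as follows. In Section \ref{2} we construct a finite list of subsheaves of the cotangent bundle such that, on any given curve, \emph{most} of them are nearly semistable of small positive slope. We also show that a general matrix of forms cannot take a nearly constant subbundle of a trivial bundle into another one.

In Section \ref{3} we pass from ``most'' to ``all''. The direct sum of the list is placed in the middle of a monad, and a general matrix of forms is inserted in the Higgs field. One special member of the resulting irreducible family has no destabilizing subbundle of small rank on any curve, and another has no destabilizing quotient of small rank. A very general member has both properties. Elementary modifications and monads are classical tools. The use of a general linear map to remove an arbitrary minority of summands is modelled on error-correcting codes, and the dimension count in Lemma \ref{mixing} is of the kind used for dimension expanders \cite{Re}.

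Section \ref{4} contains the positive result and the applications. The latter rely on the theorem of Brotbek--Darondeau and Xie \cite{BD,Xie} on complete intersections with ample cotangent bundle.

We end with the basic definitions. All varieties are complex and connected.

\begin{defin}
A Higgs bundle $\fE=(E,\phi)$ on a projective manifold $X$ is a vector bundle $E$ with a morphism $\phi\colon E\to E\otimes\Omega_X$ such that $\phi\wedge\phi=0$. On a curve, it is stable (semistable) if every proper nonzero $\phi$-invariant subbundle has slope less than (at most) that of $E$.
\end{defin}

\begin{defin}
A \emph{curve} in $X$ is a nonconstant morphism $f\colon C\to X$ from a smooth projective curve. The Higgs field of $f^*\fE$ is obtained by composing with $f^*\Omega_X\to\Omega_C$. We call $\fE$ \emph{curve stable} (\emph{curve semistable}) if $f^*\fE$ is stable (semistable) for every curve. The conjecture \emph{holds on} $X$ if all curve semistable Higgs bundles on $X$ have $\Delta=0$ in $H^4(X,\mathbb Q)$.
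\end{defin}

\section{Slopes of vector bundles along curves}\label{2}

This section collects the estimates on ordinary vector bundles that we need. All of them are uniform in the curve.

\subsection{Conventions}
Here and in Section \ref{3}, $X$ has dimension $n\ge2$ and $H$ is very ample. \emph{Degrees, lengths and slopes on a curve $f$ are divided by $\deg f^*H$.} They are then unchanged under finite covers of $C$. The \emph{slopes} of a bundle on $C$ are those of its Harder--Narasimhan quotients, counted with multiplicity; the extreme ones are $\mmin$ and $\mmax$. We use the following facts freely.
\begin{itemize}
\item The slopes of a tensor product are the sums of the slopes of the factors.
\item A bundle is nef if and only if it has no negative slope on any curve \cite[\S6.4]{Laz}.
\item If $F'\subset F$ has colength $z$, then $\mmin(F')\ge\mmin(F)-z$.
\item Suppose that a space of morphisms $F\to F'$ of bundles on $X$ generates $F^*\otimes F'$. Its general member is injective on all fibres if $\rk F'\ge\rk F+n$, and is surjective if $\rk F\ge\rk F'+n$.
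\end{itemize}

We fix a rank $n$ bundle $V$ on $X$ and positive integers $m,M$ such that
\begin{equation}\label{hyp}
V\otimes H^{-m},\qquad (M+1)H-c_1(V),\qquad c_1(V)-(M-1)H\qquad\text{are nef.}
\end{equation}
Thus $M+1\ge nm$. We assume $m\ge400n$ and put
$$\tau=\frac m{4n},\qquad\lambda=\Big\lfloor\frac\tau{100}\Big\rfloor,\qquad\ell=M-n\lambda>0 .$$

\begin{defin}
A \emph{direction} is a curve $f$ together with a line bundle quotient $w\colon f^*V\to L$. It is \emph{regular} if $\mmin(\ker w)\ge-2\tau$. We write $u=\deg L$ and $T=(u-\lambda)/(n-1)$.
\end{defin}

For a regular direction $m\le u\le M+1+2\tau(n-1)\le2M$, and hence
\begin{equation}\label{T}
\lambda+2\tau\le T\le2M.
\end{equation}

\begin{lemma}\label{regular}
Let $(f,w)$ be a direction. After a finite cover of $C$ there is a regular direction $(f,w')$ with the following property. If $S,R$ are bundles on $C$ with $\mmin(S)\ge\mmax(R)-2\tau$, every morphism $S\to f^*V\otimes R$ killed by $w$ is killed by $w'$.
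\end{lemma}

\begin{proof}
Let $V''\subset\ker w$ be the Harder--Narasimhan term collecting the slopes $\ge-2\tau$. Put $V'=f^*V/V''$ and $\lambda_0=\mmin(V')\ge m$. The $\mathbb Q$-twist of $V'$ by $-(\lambda_0+1)$ is not nef. So after a finite cover $V'$ has a line bundle quotient $L'$ of degree less than $\lambda_0+1$. A rank $j$ quotient of $\ker(V'\to L')$ has degree at least $(j+1)\lambda_0-(\lambda_0+1)\ge0$. Hence $w'\colon f^*V\to L'$ is regular.

A morphism killed by $w$ induces a morphism $S\to(\ker w/V'')\otimes R$. The slopes of the target are less than $\mmax(R)-2\tau$, so this morphism vanishes.
\end{proof}

\subsection{Elementary modifications}
Let $F$ be a vector bundle on $X$, let $D\in|H|$ be smooth, and let $\xi\colon F\to H^a|_D$ be surjective. The kernel $F'$ is a vector bundle.

\begin{lemma}\label{step}
Let $f$ be a curve not contained in $D$, let $N\subset f^*F$ be a nonzero subbundle, and let $N'=N\cap f^*F'$. Let $S$ be the first Harder--Narasimhan term of $N$. Let $z$ be the degree of the part of $f^*D$ supported at the points where $\xi$ kills the fibre of $S$. Then
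$$1-z\le\deg N-\deg N'\le1,\qquad\mmin(N')\ge\min\{\mmin(N),\,\mu(N)-1\}-z.$$
\end{lemma}

\begin{proof}
Put $S'=S\cap N'$. We have $S/S'\subset N/N'\subset f^*(H^a|_D)$, and the last sheaf has length $1$. The three sheaves agree at the points where $\xi$ does not kill $S$. This gives the first claim, and shows that $N'/S'$ has colength at most $z$ in $N/S$. Since $\mmin(S')\ge\mu(S)-1\ge\mu(N)-1$, the second claim follows.
\end{proof}

We define sets $\cF_0,\dots,\cF_\ell$ of subsheaves of $V$, starting from $\cF_0=\{V\}$. Given $\cF_i$, choose $a_i\ge1$ such that $F^*\otimes H^{a_i}$ is globally generated for all $F\in\cF_i$. Let $\cF_{i+1}$ consist of the kernels of all surjections $F\to H^{a_i}|_D$, with $F\in\cF_i$ and $D\in|H|$ smooth. The members of $\cF_i$ are subsheaves of $V$ with a fixed Chern character. They therefore form a bounded family, and the choice of $a_i$ is possible. For $F\in\cF_\ell$,
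\begin{equation}\label{chern}
c_1(F)=c_1(V)-\ell H,\qquad\ch_2(F)=\ch_2(V)-\sum_i\big(a_i-\tfrac12\big)H^2 .
\end{equation}

\begin{defin}
A \emph{block} is a sum $B=F_0\oplus\dots\oplus F_n$ of members of $\cF_\ell$, such that the sum map $B\to V$ is surjective and each $F_j\to V$ is nonzero on all but finitely many fibres. It is \emph{good} for a regular direction $(f,w)$ if, for every $j$:
\begin{enumerate}
\item $f^*F_j\to f^*V$ is injective, and the slopes of $f^*F_j$ are within $2n$ of $\lambda$;
\item the kernel of $f^*F_j\to L$ has slopes within $2n$ of $\lambda-T$, and the image has colength at most $1$ in $L$.
\end{enumerate}
\end{defin}

\begin{prop}\label{most}
For every $\gamma>0$ there are blocks $B_1,\dots,B_p$, with $p\ge2n$, such that for every regular direction at most $\gamma p$ of them fail to be good.
\end{prop}

\begin{proof}
Let $t$ be a large integer. For each pair $(j,i)$ with $0\le j\le n$ and $0\le i<\ell$, choose $t$ divisors in $|H|$. Take all these divisors general, so that they are smooth, any $n$ meet in a finite set, and no $n+1$ meet.

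For each $j$ we build a tree of depth $\ell$ with root $V$. A vertex $F\in\cF_i$ has $t^2$ children. They are the modifications given by the $t$ divisors $D$ attached to $(j,i)$ and, for each $D$, by $t$ general sections $\xi$ of $(F^*\otimes H^{a_i})|_D$. These sections vanish nowhere, because $\dim D<n$. The projectivization of $F|_D$ has dimension $2n-2$, so no nonzero vector is killed by more than $2n-2$ of them.

Number the $p=t^{2\ell}$ leaves of each tree, and let $B_i$ be the sum of the $i$-th leaves of the $n+1$ trees. Each point of $X$ avoids all the divisors of at least one tree, so $B_i\to V$ is surjective. Each modification has corank one along its divisor. So a leaf maps nontrivially to $V$ at every point lying on fewer than $n$ divisors. Thus the $B_i$ are blocks.

Fix a regular direction. Starting from the root, call a step from $F$ to a child \emph{acceptable} if $f(C)\not\subset D$ and the number $z$ of Lemma \ref{step} is at most $1/\ell$ for both $N=f^*F$ and $N=\ker(f^*F\to L)$. The curve lies in fewer than $n$ of the divisors. For any other $D$, and for either $N$, the values of $z$ for the $t$ sections add up to at most $2n-2$. So the proportion of unacceptable children is at most $5n\ell/t$. For large $t$, all but $\gamma p$ of the blocks therefore consist of leaves reached by acceptable steps only.

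Consider such a leaf. Let $N_0$ be $f^*V$ or $\ker w$, and let $N_i$ be its intersection with the $i$-th vertex of the branch. Put $\lambda_N=(\deg N_0-\ell)/\rk N_0$. By \eqref{hyp}, $\lambda_N$ is within $1$ of $\lambda$ in the first case and of $\lambda-T$ in the second. In both cases $\mmin(N_0)\ge\lambda_N-1$; in the second this follows from regularity and \eqref{T}. Since $\mu(N_i)\ge\lambda_N$ for all $i$, Lemma \ref{step} gives
$$\mmin(N_\ell)\ge\lambda_N-2,\qquad\deg N_0-\ell\le\deg N_\ell\le\deg N_0-\ell+1 .$$
Hence $\mmax(N_\ell)\le\lambda_N+2\rk N_0-1$. This proves both slope bounds. The leaf has degree $\deg f^*V-\ell$, so its image in $L$ has degree at least $u-1$.
\end{proof}

\subsection{Evaluation maps}
Regularity of sheaves is taken with respect to $H$. If $F$ is a $0$-regular bundle and $\mathcal M_F$ is the kernel of $H^0(F)\otimes\cO_X\to F$, then
\begin{equation}\label{syz}
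\mathcal M_F\otimes H\ \text{ is globally generated.}
\end{equation}
Indeed, the corresponding kernel on the projective space containing $X$ is $1$-regular and surjects onto $\mathcal M_F$. For a line bundle $A$ we write
$$W_F=H^0(F^*\otimes A),\qquad Z_F=\ker(F\otimes W_F\to A).$$

\begin{lemma}\label{eval}
There is a power $A=H^a$ such that the following hold for every block $B$.
\begin{enumerate}
\item The tensor products of $A$ with $V,B,B^*,Z_B,Z_{B^*}$ are $0$-regular. The maps
$$H^0(B\otimes A)\to H^0(V\otimes A),\qquad H^0(B^*\otimes A)\otimes H^0(B\otimes A)\to H^0(A^2)$$
are surjective.
\item Let $N\subset f^*B$ be a nonzero subbundle, and suppose that the slopes of $N$ and $f^*B$ lie in $[-3M,3M]$. Then $N\otimes W_B\to f^*A$ is surjective, and its kernel has $\mmin\ge\mmin(N)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks and the kernels of $B\to V$ form bounded families, so Serre vanishing holds uniformly for them. For $F=B$ or $B^*$, let $\mathcal K$ be the kernel of the map from $F\boxtimes F^*$ to the structure sheaf of the diagonal in $X\times X$. Then $Z_F\otimes A=\mathrm{pr}_{1*}(\mathcal K\otimes(A\boxtimes A))$. For $a\gg0$ the higher direct images vanish, and
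$$H^i(Z_F\otimes H^{a-i})=H^i(\mathcal K\otimes(H^{a-i}\boxtimes H^a))=0\qquad(i>0).$$
So $Z_F\otimes A$ is $0$-regular. In particular its $H^1$ vanishes, which gives the last surjectivity. The rest of (1) is immediate.

For (2) take also $a\ge15M$. Surjectivity holds because $B^*\otimes A$ is globally generated. The kernel is an extension of $f^*A\otimes N_1$ by $N\otimes f^*\mathcal M_{B^*\otimes A}$, where $N_1=\ker(N\otimes f^*B^*\to\cO_C)$. By \eqref{syz} the subbundle has $\mmin\ge\mmin(N)-1$. A rank $j$ quotient of $N_1$ has degree at least $-6M(j+1)$, so $\mmin(f^*A\otimes N_1)\ge3M$.
\end{proof}

\subsection{General matrices of forms}
Put $J=n+12$.

\begin{lemma}\label{forms}
There are forms $P_1,\dots,P_J$ of some degree $d$ on $\PP^n$, without common zeros, and a number $\kappa_0>0$ with the following property. Let $\Sigma=\ker(\cO^J\to\cO(d))$. On every curve in $\PP^n$, at most $n-1$ slopes of $\Sigma$, normalized by $\cO(1)$, exceed $-\kappa_0$.
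\end{lemma}

\begin{proof}
Vanishing on a given variety of positive dimension imposes at least $d+1$ conditions on forms of degree $d$. Hence the $n$-tuples of forms with infinitely many common zeros have codimension at least $d+1$. As $\dim\Gr(n,J)=12n$, for $d=12n$ and general $P_j$ any $n$ independent combinations have finitely many common zeros.

For $n\le j<J$, the map from the Grassmann bundle of rank $j$ subspaces of $\Sigma$ to $\Gr(j,J)$ is therefore finite. So the dual determinant of the tautological subbundle is ample. It follows that there is $\kappa_0>0$ such that, on every curve, all subbundles of $\Sigma$ of rank at least $n$ have slope at most $-\kappa_0$. Apply this to the Harder--Narasimhan term collecting the slopes greater than $-\kappa_0$.
\end{proof}

The numbers $d$ and $\kappa_0$ depend only on $n$. Given $e\ge1$, we pull back $P_j$ and $\Sigma$ by a finite morphism $X\to\PP^n$ defined by sections of $H^e$. We set
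$$s=de+1,\qquad\kappa=\kappa_0e,\qquad Q=H^s\otimes\C^q .$$

\begin{lemma}\label{mixing}
Let $Q'$ be a bundle of rank $q'$ such that $Q'^*\otimes H$ is globally generated. Let $\Phi=\sum P_j\Phi_j\colon Q'\to Q$, with $\Phi_1,\dots,\Phi_J\colon Q'\to H\otimes\C^q$ general.
\begin{enumerate}
\item $\Phi$ is injective on fibres if $q'\le q-n$, and surjective if $q'\ge q+n$.
\item Let $f$ be a curve and let $S\to f^*Q'$ be a morphism of bundles of generic rank $v$. Let $R$ be a quotient bundle of $f^*Q$, of rank $v'$ and degree $sv'+\delta_0$, such that the composite $S\to R$ is zero. Assume that
\begin{equation}\label{range}
v(q'-v)+v'(q-v')\le5vv',\qquad vv'\ge14n .
\end{equation}
Then $S$ has a quotient bundle $U$ of rank $\rho\ge\frac12\min(v,v')$ with $\deg U\le J\delta_0-(\kappa-1)\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the $P_j$ have no common zero.

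For (2), fix a point $x\in X$, a $v$-dimensional subspace of $Q'_x$, a $v'$-dimensional quotient of $\C^q$, and a $13$-dimensional quotient of $\C^J$. The $\Phi_j$ induce a $v\times13v'$ matrix, and every such matrix arises. The matrices of rank less than $\frac12\min(v,v')$ have codimension at least $6vv'$. By \eqref{range} our choices depend on at most $n+5vv'+13(n-1)<6vv'$ parameters. So, for general $\Phi_j$, the rank is at least $\frac12\min(v,v')$ for all choices.

Let $\bar R=R\otimes f^*H^{-s}$. It is a quotient of a trivial bundle, so its slopes are nonnegative and add up to $\delta_0$. The $\Phi_j$ define a morphism $S\to\bar R\otimes f^*H\otimes\C^J$. It lands in $\bar R\otimes f^*(H\otimes\Sigma)$, because $\sum P_j\Phi_j$ induces zero. By Lemma \ref{forms} there is a subbundle $\Sigma_0\subset f^*\Sigma$ of rank at most $n-1$ with $\mmax(f^*\Sigma/\Sigma_0)\le-\kappa$. Let $U$ be the image of $S$ in $\bar R\otimes f^*H\otimes(f^*\Sigma/\Sigma_0)$. The previous paragraph, applied at a general point of $C$, bounds its rank $\rho$ from below. Its degree is at most the sum of the $\rho$ largest slopes of the target, hence at most $J\delta_0+\rho(1-\kappa)$.
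\end{proof}

\section{Construction of curve stable Higgs bundles}\label{3}

The following is the main result of the paper.

\begin{thm}\label{main}
For every $n\ge2$ there is a constant $\Lambda(n)$ with the following property. Let $X$ be a projective manifold of dimension $n$ and let $H$ be very ample. Let $V$ be a rank $n$ bundle satisfying \eqref{hyp} for positive integers $m,M$ with
$$m^2\ge\Lambda(n)\,M .$$
Suppose there is a morphism $V\to\Omega_X$ such that $f^*V\to\Omega_C$ is nonzero for every curve. Then $X$ carries a curve stable Higgs bundle $(E,\phi)$ with $\Delta(E)\cdot H^{n-2}>0$.
\end{thm}

One may take $V=\Omega_X$, or $V=\pi^*\Omega_Y$ for a finite morphism $\pi\colon X\to Y$ of $n$-dimensional manifolds. The bundle will be a system of Hodge bundles $E=G\oplus Q$, with Higgs field induced by a morphism $\theta\colon G\to V\otimes Q$. The condition $\phi\wedge\phi=0$ is then automatic.

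\subsection{A family of Higgs bundles}
Put $e=\lfloor(\lambda-2)/2d\rfloor$, so that $s\le\lambda/2$, and set
$$c=2n+1,\qquad b=\frac{\lambda-s}{n+1},\qquad\lambda_*=\lambda-b=s+nb .$$
Since $M\ge m$, we have $m\ge\Lambda(n)$. For large $m$, both $b$ and $\kappa-2$ exceed positive multiples of $m$ that depend only on $n$. We choose $\Lambda(n)$ so that $m\ge400n$, $e\ge1$ and
\begin{equation}\label{large}
b\ge100(c+1),\qquad b(\kappa-2)\ge6(n+1)(c+1)JM .
\end{equation}
The remaining choices are made in the following order.
\begin{enumerate}
\item Take $a_0$ so large that $\Delta(F\oplus H^s)\cdot H^{n-2}>0$ for $F\in\cF_\ell$. This is possible by \eqref{chern}. Then fix $A$ as in Lemma \ref{eval}.
\item Take $h_1\ge\dim W_{B^*}$ for all blocks $B$, and put $p'=n(n+1)h_1+1$.
\item Take $h_2\ge p'\dim W_B$ for all blocks $B$, and so large that \eqref{numerics} below holds.
\item Put $\gamma=1/\big(2n(n+1)(h_1+h_2)\big)$, and take $B_1,\dots,B_p$ as in Proposition \ref{most}.
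\end{enumerate}

For $\nu=1,2$ let
$$G_\nu=\bigoplus_{i=1}^pB_i\otimes\C^{h_\nu},\qquad Q_\nu=\bigoplus_{i=1}^p\cO_X^{n+1}\otimes\C^{h_\nu},$$
and let $G_0=G_1\oplus G_2$ and $Q_0=Q_1\oplus Q_2$. The inclusions $B_i\subset V^{\oplus(n+1)}$ give a morphism $\iota\colon G_0\to V\otimes Q_0$. For $I\subset\{1,\dots,p\}$, a superscript $I$ denotes the sum over $i\in I$ only, and $I^c$ is the complement. We call $I$ \emph{small} if $|I|\le\gamma p$; in that case $\rk G_0^I\le p/2$. Finally put
$$K=(A^{-1})^{\oplus p},\qquad K'=A^{\oplus pp'},\qquad Q=H^s\otimes\C^q\quad\text{with }q=\rk Q_2+n .$$

The bundle $E$ will have Chern character $\ch(G_0\oplus Q)-\ch(K\oplus K')$. After division by $(n+1)ph_2$, this tends to $\ch(F\oplus H^s)$ as $h_2\to\infty$, uniformly in $p$. On every curve the slope of $F\oplus H^s$ is within $1/(n+1)$ of $\lambda_*$. So, writing $r=\rk E$, for large $h_2$ we have
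\begin{equation}\label{numerics}
\begin{gathered}
\Delta(E)\cdot H^{n-2}>0,\qquad|\mu(f^*E)-\lambda_*|<1\ \text{ for every curve }f,\\
r\le1.01\,(n+1)q,\qquad q\ge40n,\qquad\rk G_0\ge p+pp'+n .
\end{gathered}
\end{equation}

A morphism $\alpha\colon K\to G_0$ induces, through $\iota$, a morphism $\hat\alpha\colon V^*\otimes K\to Q_0$. We call $\alpha$ \emph{admissible} if the maps
$$\Hom(G_0,K')\to\Hom(K,K'),\qquad H^0(Q_0^*)\to H^0(V\otimes K^*)$$
are surjective. This is an open condition. Since $V\otimes A$ is $0$-regular, it has three consequences:
\begin{itemize}
\item $\hat\alpha$ and $\alpha$ are injective on fibres;
\item $(\coker\hat\alpha)^*\otimes H$ is globally generated, by \eqref{syz};
\item $\Hom(Q_0,Q)\to\Hom(V^*\otimes K,Q)$ is surjective.
\end{itemize}

Let $\cT$ be the set of triples $(\alpha,\beta,\Phi)$, where $\alpha$ is admissible, $\beta\colon G_0\to K'$ is surjective, $\Phi\colon Q_0\to Q$, and
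$$\beta\alpha=0,\qquad\Phi\hat\alpha=0 .$$
It is open in a vector bundle over the set of admissible $\alpha$, and is therefore \emph{irreducible}. Each point of $\cT$ defines a vector bundle $G=\ker\beta/\alpha(K)$ and a morphism $\theta\colon G\to V\otimes Q$ induced by $(1\otimes\Phi)\iota$. These vary algebraically over $\cT$. We set $E=G\oplus Q$.

\subsection{Two special members}

\begin{lemma}\label{plus}
There is a point $t_+\in\cT$ with the following properties.
\begin{enumerate}
\item $\theta$ factors as $G\to G_2\xrightarrow{\iota}V\otimes Q_2\xrightarrow{\Phi}V\otimes Q$. Here $\Phi\colon Q_2\to Q$ is injective on fibres and satisfies Lemma \ref{mixing}(2).
\item For every small $I$, the induced map $G\to G_2^{I^c}$ is injective on fibres.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_+$ send the $i$-th summand of $K$ to $B_i\otimes\C^{h_1}\subset G_1$, by the canonical map $A^{-1}\to B_i\otimes H^0(B_i\otimes A)^*$ and an embedding of the last space in $\C^{h_1}$. By Lemma \ref{eval}(1), $\alpha_+$ is admissible.

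Its cokernel is $(G_1/K)\oplus G_2$. The dual of the cokernel is a sum of bundles $Z_{B_i^*}$ and $B_i^*$, so it becomes globally generated after tensoring by $A$. Take a general $\beta\colon(G_1/K)\oplus G_2\to K'$. It is surjective by \eqref{numerics}. For small $I$,
$$\rk\big((G_1/K)\oplus G_2^I\big)\le pn(n+1)h_1+p/2\le pp'-n .$$
So $\beta$ is injective on the fibres of each of these finitely many bundles, which gives (2). Let $\Phi$ be zero on $Q_1$ and be given by Lemma \ref{mixing} on $Q_2$. This gives (1).
\end{proof}

\begin{lemma}\label{minus}
There is a point $t_-\in\cT$ with the following properties, where $Q'=\coker\hat\alpha$.
\begin{enumerate}
\item $\Phi\colon Q'\to Q$ is surjective and satisfies Lemma \ref{mixing}(2), and $\rk Q'\ge q$.
\item $\ker\beta=G'=\bigoplus_iG'_i$, where $G'_i\subset B_i\otimes\C^{h_1+h_2}$ is a sum of copies of $B_i$ and of $Z_{B_i}\subset B_i\otimes W_{B_i}$.
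\item For every small $I$, the map $G'^{I^c}\to G$ is surjective, and $Q_0^{I^c}\to Q'$ is surjective outside a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\C^{h_2}$ as the sum of $p'$ copies of $W_{B_i}$ and a complement. Let $\beta$ consist of the resulting $pp'$ evaluation maps, and be zero on the other summands, including $G_1$. This gives (2).

Take a general $\alpha\colon K\to G'$. It is admissible, because $\alpha_+$ is a morphism of this kind. The bundle $G'\otimes A$ is globally generated, and $\rk G'^I\le p/2\le p-n$ for small $I$. So $K\to G'^I$ is surjective, and hence so is $G'^{I^c}\to G$.

For the last assertion of (3) it suffices that $V^*\otimes K\to Q_0^I$ be surjective outside a finite set. Since $K\to G'^I$ is surjective, we may check this for each map $V^*\otimes G'_i\to Q_0^{\{i\}}$. Write $B=B_i=\bigoplus F_j$, and work at a point where all the maps $F_j\to V$ are nonzero. For the summands $B$ of $G'_i$ surjectivity is clear.

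Suppose that it fails for a summand $Z_B$. Then there are $\varphi_0,\dots,\varphi_n\in W_B^*$, not all zero, such that for every $\eta\in V^*$ the linear form $\sum_j\eta|_{F_j}\otimes\varphi_j$ on $B\otimes W_B$ kills the hyperplane $Z_B$. For some $\eta$ this form is nonzero, so it is a nonzero multiple of the evaluation form. But its tensor rank is at most $n+1$, whereas that of the evaluation form is $\rk B=n(n+1)$. This is a contradiction.

Finally $\rk Q'=q-n+(n+1)ph_1-np\ge q+n$, and we choose $\Phi$ by Lemma \ref{mixing}.
\end{proof}

\subsection{Invariant subbundles}
Fix a point of $\cT$ and a direction $(f,w)$. A \emph{$w$-invariant pair} consists of subbundles $S_1\subset f^*G$ and $S_0\subset f^*Q$ such that $(w\otimes1)\theta(S_1)\subset L\otimes S_0$. We write $R_1,R_0$ for the quotients, $S=S_1\oplus S_0$ and $R=R_1\oplus R_0$.

\begin{prop}\label{estimate}
For every direction and every invariant pair:
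\begin{enumerate}
\item at $t_+$, if $\rk S\le r/2$, then $\deg S\le(\lambda_*-1)\rk S$;
\item at $t_-$, if $\rk R\le r/2$, then $\deg R\ge(\lambda_*+1)\rk R$.
\end{enumerate}
\end{prop}

Both parts come down to one computation.

\begin{lemma}\label{numbers}
Let $\epsilon=\pm1$, let $k_1,k_0,k'$ be nonnegative integers, and put $k=k_1+k_0$. Let $y\in\mathbb R$, $\delta_0,\delta'\ge0$ and $2b\le T\le2M$. Assume that
\begin{equation}\label{three}
\epsilon(k_0-k')\ge0,\qquad y\le ck_1,\qquad y\le ck_1+\epsilon T(nk'-k_1)-\delta' .
\end{equation}
Assume also that
\begin{equation}\label{gap}
|nk'-k_1|+n|k_0-k'|<\frac k{100}\quad\Longrightarrow\quad\delta'+J\delta_0\ge\frac{(\kappa-2)k}{3(n+1)} .
\end{equation}
Then $y+\epsilon b(k_1-nk_0)-\delta_0\le-k$.
\end{lemma}

\begin{proof}
Put $g=\epsilon(nk'-k_1)$. The quantity to be bounded is $Y=y-bg-nb|k_0-k'|-\delta_0$. By \eqref{three}, $y\le ck+\sigma(Tg-\delta')$ for every $\sigma\in[0,1]$. Taking $\sigma=0$ if $g\ge0$, and $\sigma=2b/T$ otherwise, we get
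$$Y\le ck-b\big(|g|+n|k_0-k'|\big).$$
Taking $\sigma=b/T$, we get
$$Y\le ck-\frac bT\delta'-\delta_0\le ck-\frac b{2MJ}(\delta'+J\delta_0).$$
By \eqref{large}, the first bound suffices when the premise of \eqref{gap} fails, and the second suffices when it holds.
\end{proof}

If $k\le0.51\,r$, the premise of \eqref{gap} and \eqref{numerics} imply
\begin{equation}\label{balanced}
\frac{0.99\,k}{n+1}\le k_0\le0.53\,q,\qquad|k'-k_0|\le0.02\,k_0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{estimate}]
\emph{Step 1: reduction to a regular direction.} Pass to a finite cover and take $w'$ as in Lemma \ref{regular}. Let $I$ be the set of indices of the blocks that are not good for $(f,w')$. It is small. At $t_+$, Lemma \ref{plus}(2) gives $\mmax(f^*G)\le\lambda+c$. At $t_-$, Lemmas \ref{minus} and \ref{eval}(2) give $\mmin(f^*G)\ge\lambda-c$. In both cases every quotient of $f^*Q$ has slopes at least $s$.

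Suppose that a $w$-invariant pair violates (1) or (2). Replace $S_1$ by its Harder--Narasimhan term collecting the slopes $\ge\lambda-\tau$. Replace $S_0$ by the preimage of the term of $R_0$ collecting the slopes $\ge s+\tau$. The new pair is $w$-invariant, and so it is $w'$-invariant by Lemma \ref{regular}. It still violates the degree inequality, because $\lambda-\tau<\lambda_*\pm1<s+\tau$. We now bound the change of rank.

In case (1), let $k_1,k_0$ be the ranks of the original $S_1,S_0$, with sum $k$. The violated inequality gives
$$sk_0-\deg S_0\le(b+c+1)k_1\le\lambda k .$$
So the rank of $S_0$ grows by at most $\lambda k/\tau\le k/100$.

In case (2), let $k_1,k_0$ be the ranks of the original $R_1,R_0$, with sum $k$, and suppose that the rank of $R_1$ grows by $j$. Then $(\lambda-c)(k_1+j)\le\deg R_1+(\lambda-\tau)j$. Using the violated inequality,
$$(\tau-c)j\le\deg R_1-(\lambda-c)k_1\le(c+1-b)k_1+(nb+1)k_0\le\lambda k .$$
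Hence $j\le k/99$.

It therefore suffices to prove (1) and (2) for the regular direction, which we now call $w$, with $r/2$ replaced by $0.51\,r$. By \eqref{T} we have $2b\le T\le2M$. Note that $u-\lambda=(n-1)T$. We write $\iota_w=(w\otimes1)\iota$.

\smallskip
\emph{Step 2: the point $t_+$.} Let $k_1=\rk S_1$, $k_0=\rk S_0$, $y=\deg S_1-\lambda k_1$ and $\delta_0=sk_0-\deg S_0\ge0$. Then $y\le ck_1$, and
$$\deg S-\lambda_*k=y+b(k_1-nk_0)-\delta_0 .$$
Let $S'\subset f^*Q_2$ be the subbundle such that $L\otimes S'$ is the saturation of the image of $S_1\to f^*G_2\xrightarrow{\iota_w}L\otimes f^*Q_2$. Let $k'=\rk S'$ and $\delta'=-\deg S'\ge0$. Since $\Phi$ is injective on $f^*Q_2$ and $\Phi(S')\subset S_0$, we have $k'\le k_0$.

By Lemma \ref{plus}(2), the kernel of $S_1\to L\otimes S'$ embeds in the kernel of $\iota_w$ on $f^*G_2^{I^c}$. The slopes of the latter are at most $\lambda-T+c$. Therefore
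$$\deg S_1\le(\lambda-T+c)(k_1-k')+uk'-\delta',$$
which gives $y\le ck_1+T(nk'-k_1)-\delta'$. Thus \eqref{three} holds with $\epsilon=1$.

Assume the premise of \eqref{gap}. We apply Lemma \ref{mixing}(2) to $S'\subset f^*Q_2$ and $R_0$. Here $q'\le q$ and, by \eqref{balanced},
$$v=k'\ge0.98\,k_0,\qquad v'=q-k_0\ge0.47\,q .$$
So \eqref{range} holds, and we obtain a quotient $U$ of $S'$ of rank $\rho\ge k/(3(n+1))$. The kernel of $S'\to U$ lies in a trivial bundle, so
$$-\delta'\le\deg U\le J\delta_0-(\kappa-1)\rho .$$
This proves \eqref{gap}, and Lemma \ref{numbers} gives (1).

\smallskip
\emph{Step 3: the point $t_-$.} Now let $k_1=\rk R_1$, $k_0=\rk R_0$, $y=\lambda k_1-\deg R_1$ and $\delta_0=\deg R_0-sk_0\ge0$. Then $y\le ck_1$, and
$$\lambda_*k-\deg R=y-b(k_1-nk_0)-\delta_0 .$$
For $i\notin I$, let $N_i$ be the kernel of $f^*B_i\to L^{\oplus(n+1)}$. By Lemma \ref{eval}(2), $N_i\otimes W_{B_i}\to f^*A$ is surjective. Hence $f^*Z_{B_i}$ maps onto $(f^*B_i/N_i)\otimes W_{B_i}$. Using the same lemma and the goodness of these blocks, we see that $\iota_w$ gives an exact sequence
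$$0\to N\to f^*G'^{I^c}\to L\otimes P\to0 .$$
Here $P\subset f^*Q_0^{I^c}$ has full rank, $\mmin(P)\ge-1$, and $\mmin(N)\ge\lambda-T-c$.

The map $f^*G'^{I^c}\to R_1$ is surjective. Let $L\otimes S'\subset L\otimes P$ be the image of its kernel. Put $k'=\rk(P/S')$ and $\delta'=\deg(P/S')+k'\ge0$; the sheaf $P/S'$ may have torsion. Then $R_1$ is an extension of $L\otimes(P/S')$ by a quotient of $N$. Therefore
$$\deg R_1\ge(\lambda-T-c)(k_1-k')+uk'+\delta'-k',$$
which gives $y\le ck_1-T(nk'-k_1)-\delta'$.

By Lemma \ref{minus}, the maps $P\to f^*Q'\to R_0$ are generically surjective, and their composite kills $S'$. So $k'\ge k_0$, and \eqref{three} holds with $\epsilon=-1$.

Assume the premise of \eqref{gap}. We apply Lemma \ref{mixing}(2) to $S'\to f^*Q'$ and $R_0$. Here $v'=k_0$ and, by \eqref{balanced},
$$q'-v\le k'\le1.02\,k_0,\qquad v\ge0.45\,q .$$
So \eqref{range} holds, and we obtain a quotient $U=S'/S''$ of rank $\rho\ge k/(3(n+1))$. The sheaf $P/S''$ has rank $k'+\rho$, hence degree at least $-(k'+\rho)$. Thus
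$$-\rho-\delta'\le\deg U\le J\delta_0-(\kappa-1)\rho .$$
This proves \eqref{gap}, and Lemma \ref{numbers} gives (2).
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Fix $k_1,k_0$ with $0<k=k_1+k_0<r$. Consider the quintuples $(t,x,w,S_1,S_0)$, where $t\in\cT$, $x\in X$, $w$ is a one-dimensional quotient of $V_x$, and $S_1\subset G_x$, $S_0\subset Q_x$ are subspaces of dimensions $k_1,k_0$ forming a $w$-invariant pair. They form a scheme that is projective over $\cT$ and carries tautological bundles $S$ and $R$. On it consider the $\mathbb Q$-divisor class
$$\mathcal L=\begin{cases}(\lambda_*-1)kH-c_1(S)&\text{if }k\le r/2,\\ c_1(R)-(\lambda_*+1)(r-k)H&\text{if }k>r/2.\end{cases}$$
In the first case $\mathcal L$ is nef on the fibre over $t_+$, and in the second on the fibre over $t_-$. For curves that are not contracted in $X$ this is Proposition \ref{estimate}. On contracted curves $\mathcal L$ is a sum of Pl\"ucker classes.

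A class that is nef on one fibre of a proper morphism to an irreducible variety is nef on the very general fibre \cite[Prop.~1.4.14]{Laz}. So both statements of Proposition \ref{estimate} hold at a very general point $t\in\cT$. Fix such a point, and let $\fE=(G\oplus Q,\phi)$ be the Higgs bundle defined by $\theta$ and $V\to\Omega_X$.

Let $f$ be a curve. The image $L$ of $f^*V\to\Omega_C$ is a line bundle, so it defines a direction $w$. Let $E'$ be a proper nonzero Higgs subbundle of $f^*\fE$. Let $S_0=E'\cap f^*Q$, and let $S_1$ be the saturation of the image of $E'$ in $f^*G$. This is a $w$-invariant pair with $\rk S=\rk E'$ and $\deg S\ge\deg E'$. Hence
$$\mu(E')\le\lambda_*-1\qquad\text{or}\qquad\mu(f^*E/E')\ge\lambda_*+1 .$$
By \eqref{numerics}, either inequality gives $\mu(E')<\mu(f^*E)$. Thus $\fE$ is curve stable. Its discriminant is positive by \eqref{numerics}. \qed

\section{Subvarieties of projective space}\label{4}

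We first prove the conjecture for a large class of manifolds, and then use Theorem \ref{main} to show that the resulting bound on the codimension is optimal.

\subsection{Manifolds without symmetric differentials}
We say that $\Omega_X$ is \emph{not pseudoeffective} if, for every line bundle $A$, one has $H^0(S^j\Omega_X\otimes A)=0$ for all large $j$. The next result is in the spirit of the work on Calabi--Yau manifolds in \cite{BLL,BC}.

\begin{thm}\label{positive}
If $\Omega_X$ is not pseudoeffective, every curve semistable Higgs bundle on $X$ has zero Higgs field, and the conjecture holds on $X$.
\end{thm}

\begin{proof}
The coefficients of the characteristic polynomial of $\phi$ are symmetric differentials, so they vanish. Thus $\phi$ is nilpotent. Suppose that $\phi\ne0$, and let $j\ge1$ be maximal such that the iterate $\phi^j\colon E\to E\otimes S^j\Omega_X$ is nonzero.

Let $F_1$ and $F_2$ be the quotients of $E$ and $E^*$ by the kernels of $\phi^j$ and of its transpose. Since $\phi^{j+1}=0$, they are Higgs quotients with zero Higgs field. Moreover $\phi^j$ induces a nonzero map $F_1\otimes F_2\to S^j\Omega_X$. Choose a smooth modification $\sigma\colon X'\to X$ on which the sheaves $F_i'=\sigma^*F_i/\text{torsion}$ are locally free.

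On a curve in $X'$, every quotient of $F_1'$ is a Higgs quotient of the pullback of $\fE$. So $\mmin(F_1')\ge\mu(E)$ on that curve, and likewise $\mmin(F_2')\ge-\mu(E)$. Hence $F=F_1'\otimes F_2'$ is nef, and it has a nonzero map to $\sigma^*S^j\Omega_X$.

By Griffiths' vanishing theorem \cite[\S7.3]{Laz} and Castelnuovo--Mumford regularity, there is a line bundle $A'$ such that $S^kF\otimes A'$ is globally generated for all $k$. Choose $A$ on $X$ with $\sigma^*A\otimes A'^{-1}$ effective. The maps $S^kF\to\sigma^*S^{jk}\Omega_X$ are nonzero, so $H^0(S^{jk}\Omega_X\otimes A)\ne0$ for all $k$. This is a contradiction.

Thus $\phi=0$, and $\Delta(E)=0$ by the theorem for ordinary bundles \cite{Na,BH}.
\end{proof}

\subsection{Complete intersections}
By \cite{BD,Xie}, a general complete intersection of sufficiently large equal degrees in projective space has ample cotangent bundle, provided its codimension is at least its dimension.

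\begin{thm}\label{ci}
Let $Z$ be a projective manifold of dimension $N$, let $H$ be very ample on $Z$, and let $n\ge2$.
\begin{enumerate}
\item Suppose $N\ge2n$. There are positive integers $d_1,\dots,d_{N-n}$ such that, for all large $k$, some smooth complete intersection of divisors in the systems $|H^{kd_i}|$ carries a curve stable Higgs bundle with $\Delta(E)\cdot H^{n-2}>0$.
\item If $N\ge3n$, the $d_i$ can be chosen so that, for all large $k$, the general such complete intersection carries one.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $Y\subset\PP^N$ be a smooth $n$-dimensional complete intersection of type $(d_i)$ with ample cotangent bundle. Choose a rational $\varepsilon>0$ such that the $\mathbb Q$-twist of $\Omega_Y$ by $\cO(-\varepsilon)$ is ample. General sections of $H^k$ define a finite morphism $\psi\colon Z\to\PP^N$. After a general projective transformation of $Y$, Kleiman's transversality theorem shows that $X=\psi^{-1}(Y)$ is a smooth complete intersection of type $(kd_i)$.

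The bundle $V=(\psi|_X)^*\Omega_Y$ satisfies \eqref{hyp} with
$$m=\lfloor k\varepsilon\rfloor,\qquad M=k\Big(\sum d_i-N-1\Big).$$
So $m^2\ge\Lambda(n)M$ for large $k$. As $X\to Y$ is finite, the map $V\to\Omega_X$ is nonzero along every curve, and Theorem \ref{main} applies.

(2) Replacing $H$ by a power, we may assume that $H\pm K_Z$ are nef. Since $N-n\ge2n$, there is a smooth complete intersection $Y\subset\PP^{N+n}$ of dimension $2n$ with ample cotangent bundle. Let $(d_i)$ be its type, and choose $\varepsilon$ as before.

General sections of $H^k$ define a finite morphism $\psi\colon Z\to\PP^{N+n}$. Since $H^k$ generates its $1$-jets, $\psi$ is an immersion outside a set of dimension at most $N-n-1$. A general translate of $Y$ misses the image of this set. Then $X=\psi^{-1}(Y)$ is smooth of dimension $n$, and $\Omega_X$ is a quotient of the pullback of $\Omega_Y$. Hence $\Omega_X\otimes H^{-m}$ is ample for $m=\lfloor k\varepsilon\rfloor$.

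Ampleness is an open condition, so the same holds for the general complete intersection of type $(kd_i)$. By adjunction, $V=\Omega_X$ satisfies \eqref{hyp} with $M=k\sum d_i$. Theorem \ref{main} applies for large $k$.
\end{proof}

\begin{corol}\label{sharp}
Let $2\le n<N$. The conjecture holds on all smooth $n$-dimensional subvarieties of $\PP^N$ if and only if $N<2n$.
\end{corol}

\begin{proof}
If $N<2n$, Schneider's theorem \cite{Sch} states that $H^0(X,S^j\Omega_X(k))=0$ for $j\ge1$ and $k<j$. So $\Omega_X$ is not pseudoeffective, and Theorem \ref{positive} applies. If $N\ge2n$, use Theorem \ref{ci} with $Z=\PP^N$.
\end{proof}

\subsection{Fundamental groups}
A curve semistable Higgs bundle with $c_1=0$ is H-nflat in the sense of \cite{BGa,BGb}. Indeed, the line bundles whose nefness is required there restrict on curves to determinants of Higgs quotients of the bundle or of its dual. The H-nflat Higgs bundles are the representations of the Higgs fundamental group scheme of Biswas, Bruzzo and Gurjar \cite{BBG}.

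\begin{corol}
Let $n\ge2$, and let $\Gamma$ be the fundamental group of a projective manifold. There is an $n$-dimensional projective manifold with fundamental group $\Gamma$ that carries an H-nflat Higgs bundle with $c_2\ne0$. In particular, in every dimension $n\ge2$ there are simply connected manifolds with nontrivial Higgs fundamental group scheme.
\end{corol}

\begin{proof}
Apply Theorem \ref{ci} to $Z=Z_0\times\PP^{2n}$, where $\pi_1(Z_0)=\Gamma$. By the Lefschetz theorem, $\pi_1(X)=\Gamma$. Tensor products of semistable Higgs bundles are semistable \cite{Si}, so $\End\fE$ is curve semistable. It has $c_1=0$ and $c_2=2r\Delta(E)\ne0$.
\end{proof}

\begin{example}
Let $X$ be a smooth complete intersection of dimension $n\ge2$ in an abelian variety, cut out by divisors in multiples of a very ample line bundle $H$. Suppose that $\Omega_X$ is ample; for the existence of such $X$ see \cite{De}. Then the conjecture fails on $X$, whatever the degrees.

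Indeed, let $X_k$ be the preimage of $X$ under multiplication by $k$. Since $H$ pulls back to a class numerically equivalent to $k^2H$, the bundle $\Omega_{X_k}$ satisfies \eqref{hyp} with $m$ and $M$ both of order $k^2$. For large $k$, Theorem \ref{main} gives a Higgs bundle $\fE$ on $X_k$. Consider the direct image of $\End\fE$ under the \'etale Galois cover $X_k\to X$. Its pullback to $X_k$ is the sum of the translates of $\End\fE$. So it is curve semistable, with $c_1=0$ and $c_2\cdot H^{n-2}>0$.
\end{example}

\begin{remark}
The bundles constructed here have very large rank, and we have not tried to bound it. The method also does not reach every manifold with ample cotangent bundle. The estimates of Section \ref{2} have errors of the size of $H$, and the hypothesis $m^2\ge\Lambda(n)M$ is needed to absorb them. We leave open whether ampleness of $\Omega_X$ alone makes the conjecture fail in dimension at least two.
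\end{remark}

\end{document}
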